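\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nb}{N_{[\,]}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

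\title{Bracketing numbers of multivariate $m$-monotone functions:\\ sharp orders and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the bracketing and metric entropy in $L_p$ of bounded functions of $d$ variables under shape constraints of order $m\ge2$. For functions that are $m$-monotone in each variable, and for a general family of classes defined by differential inequalities on simple polytopes, both entropies have exact order $\epsilon^{-\gamma}$, where $\gamma=\max\{d/m,\,(d-1)/(m-1+1/p)\}$. No Lipschitz constraint is imposed, and there is no logarithmic factor, even at the critical value $p=d/(d-m)$. The $m$-monotone class introduced by Doss has no such transition. We prove that its entropy has exact order $\epsilon^{-d/m}$ for every finite $p$, which answers his question of whether a technical hypothesis in his upper bound can be removed.

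We then find the minimax rates of $m$-monotone regression in every dimension. Least squares attains them when $d<2m$, and it then also attains the rate $n^{-m/(2m+d)}$ at a point. When $d>2m$ its worst-case risk has exact order $n^{-m/d}$, which is suboptimal by a power of $n$.
\end{abstract}

\end{frontmatter}

\section{Introduction and Motivation}
\label{sec:intro}

The entropy of a compact set \cite{KT} is the number of bits needed to describe one of its elements to a given accuracy. The entropy of a class of functions fixes the best attainable rate of estimation over the class \cite{YB}, and entropy with bracketing controls least squares and maximum likelihood estimators \cite{BM,VW}. This paper computes both for multivariate shape constraints of higher order.

We recall the definitions. The covering number $N(\epsilon,\cF,L_p)$ is the least number of $L_p$ balls of radius $\epsilon$ whose union contains $\cF$. A bracket is a set $[l,u]=\{f: l\le f\le u\}$, and its size is $\|u-l\|_p$. The bracketing number $\Nb(\epsilon,\cF,L_p)$ is the least number of brackets of size at most $\epsilon$ whose union contains $\cF$. Always $N\le\Nb$, and the logarithms of these numbers are the metric and the bracketing entropy.

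Convex functions are well understood. With a uniform bound and a Lipschitz bound, their $L_\infty$ entropy has order $\epsilon^{-d/2}$ \cite{Br}. The same order holds in $L_p$, $p<\infty$, without the Lipschitz bound, on boxes \cite{GS} and on polytopes \cite{Doss,GW17}. A function $g$ of one variable is \emph{$m$-monotone} if $(-1)^jg^{(j)}\ge0$ for $0\le j\le m$ \cite{Wi,BW}, and bounded functions of this kind have entropy of order $\epsilon^{-1/m}$ \cite{Gao,GW09}. For functions that are monotone in each of $d$ variables the exponent is $\max\{d,(d-1)p\}$; see \cite{GW07}, where the bounds differ by a logarithmic factor at $p=d/(d-1)$.

The problem of combining several variables with a higher order was raised by Doss \cite[Section~5.1]{Doss}. He observed that there are many candidate definitions and that the available tools did not give their entropies. He proposed one definition, based on convexity of partial derivatives, and proved the upper bound $\epsilon^{-d/m}$ for it under an additional hypothesis on coverings of convex functions. Whether that hypothesis can be dropped was left open. The more direct definitions ask for $m$-monotonicity in each variable, or along each direction of the positive orthant, or for alternating signs of all partial derivatives up to order $m$. For these we know of no earlier sharp bound valid for all $p$, even when $m=2$.

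We settle both problems. Fix $d\ge2$ and $m\ge2$, and put
\begin{equation}
\label{eq:gamma}
\gamma=\gamma(d,m,p):=\max\Big\{\frac dm,\ \frac{d-1}{m-1+1/p}\Big\}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, shows that for $1\le p<\infty$
\begin{equation}
\label{eq:main}
\log N(\epsilon,\cF,L_p)\asymp\log\Nb(\epsilon,\cF,L_p)\asymp\epsilon^{-\gamma}
\end{equation}
for each of the three direct definitions, and more generally for every system of differential inequalities on a simple polytope that satisfies Assumption~\ref{assm}. The expected exponent $d/m$ is thus correct exactly when $p(d-m)\le d$. Beyond this threshold the entropy is carried by functions that are rough along a hypersurface. The same theorem shows that Doss's class, with his additional hypothesis removed, has exponent $d/m$ for every finite $p$. For $m=2$ these results say that convexity along finitely many directions, however many, does not reproduce the entropy of convex functions once $p(d-2)>d$.

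The upper bounds use adaptive piecewise polynomial approximation and tree coding, which go back to Birman and Solomjak \cite{BS}; see also \cite{CDDD}. Their theorem for the Sobolev space $W^m_1$ covers metric entropy strictly below the threshold. When $d>m$ it provides no brackets, and at the threshold the Sobolev ball is no longer compact. The new ingredient is that a sign condition along lines forces the $m$th derivative to spread out: mass in a small cube implies much more mass in every large cube around it (Lemma~\ref{lem:cube}). This removes the logarithms, both from the critical entropy and from the risk of least squares.

Section~\ref{sec:applications} treats regression. For the direct definitions the minimax squared error has order $n^{-2m/(2m+d)}$ if $d\le2m$, and $n^{-(2m-1)/(2m+d-2)}$ if $d>2m$. Least squares is optimal for $d<2m$, but has worst-case risk of exact order $n^{-m/d}$ for $d>2m$. By comparison, isotonic least squares is optimal up to logarithms in all dimensions \cite{HWCS}, and convex least squares is suboptimal for $d\ge5$ \cite{KGGS}. Up to logarithms, $n^{-m/d}$ is the minimax rate for $d>2m$ when the derivatives of order $m-1$ along the axes merely have bounded total variation \cite{SWHT}. So in high dimensions the sign condition improves the attainable rate, but least squares does not benefit from it. Finally, for $d<2m$ we obtain pointwise rates for the estimator and its derivatives.

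Section~\ref{sec:interior} proves the upper bounds away from the boundary. Section~\ref{sec:polytopes} extends them to polytopes and proves the lower bounds. The facts about $m$th derivatives that are used along the way are proved in Section~\ref{sec:mu}. The applications follow in Section~\ref{sec:applications}, and the results that we quote are stated in the Appendix.

\section{Bracketing on Interior Cubes}
\label{sec:interior}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d$, $m$, $p$, and later on the domain and the system of constraints. Boxes and cubes have sides parallel to the axes. We write $|R|$ for volume, $r_Q$ for the side of a cube $Q$, and $\lambda R$ for the interior of the concentric dilate of $R$ by the factor $\lambda$. Let $Q_0:=[0,1)^d$, let $\cD_k$ be its partition into half-open cubes of side $2^{-k}$, and let $\cD:=\bigcup_{k\ge0}\cD_k$, regarded as a tree with root $Q_0$. Let $\Pi$ be the space of polynomials of degree less than $m$ in each variable.

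For an open interval $I$, let $\cA^m(I)$ consist of the continuous functions whose $m$th distributional derivative is a nonnegative or a nonpositive measure. For an open box $U$, let $\cA^m(U)$ consist of the continuous functions whose restriction to each line parallel to an axis is of this kind. The sign may vary from line to line. Let $\cB^m(U)\subset\cA^m(U)$ consist of the continuous $f$ such that, for each $i$, the function $\partial_i^{m-2}f$ exists and is convex or concave on $U$. Both classes are preserved by translating and rescaling the coordinates, and $\cA^m(U)$ is preserved by adding elements of $\Pi$. Put
\[
\cA_0:=\{f\in\cA^m(5Q_0):|f|\le1\},\qquad
\cB_0:=\{f\in\cB^m(5Q_0):|f|\le1\}.
\]

\begin{theorem}
\label{thm:interior}
Let $1\le p\le\infty$. For all $\epsilon>0$,
\begin{align}
\log\Nb(\epsilon,\cA_0,L_p(Q_0))&\le C\epsilon^{-\gamma},\label{eq:A0}\\
\log\Nb(\epsilon,\cB_0,L_\infty(Q_0))&\le C\epsilon^{-d/m}.\label{eq:B0}
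\end{align}
\end{theorem}

Both bounds use the following form of the coding argument of \cite{BS}.

\begin{lemma}
\label{lem:code}
Let $1\le p\le\infty$, $0<\tau\le1$ and $M\ge1$, and let $\cF$ be a class of functions on $Q_0$ bounded by $2$. Suppose that for each $f\in\cF$ there are $P_Q\in\Pi$ and integers $k_Q\ge0$, $Q\in\cD$, such that
\[
\sup_Q|f-P_Q|\le2^{k_Q}\tau r_Q^{-d/p},\qquad \sum_{Q\in\cD}k_Q\le M .
\]
Then $\log\Nb(C\tau M^{1/p},\cF,L_p)\le C(M+\log(1/\tau))$.
\end{lemma}

\begin{proof}
Starting from $Q_0$, split a cube into its $2^d$ children whenever $k_Q\ge1$. This gives a tree with at most $1+2^dM$ cubes, whose leaves partition $Q_0$ and have $k_Q=0$. Listing the integers $k_Q$ of this tree in unary, in breadth-first order, determines the tree and these integers with $CM$ bits.

For $Q$ in the tree, with center $x_Q$, expand $P_Q$ in monomials of $(x-x_Q)/r_Q$ and round the coefficients to multiples of $\tau r_Q^{-d/p}$. The result $\tilde P_Q$ is within $C2^{k_Q}\tau r_Q^{-d/p}$ of $f$ on $Q$. Hence, for a child $Q'$ of $Q$,
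\[
\sup_{Q'}|\tilde P_{Q'}-\tilde P_Q|\le C2^{k_Q+k_{Q'}}\tau r_{Q'}^{-d/p}.
\]
All norms on $\Pi$ are equivalent, so given $\tilde P_Q$ there are at most $(C2^{k_Q+k_{Q'}})^{m^d}$ possibilities for $\tilde P_{Q'}$. There are at most $(C2^{k_{Q_0}}/\tau)^{m^d}$ possibilities for $\tilde P_{Q_0}$. The logarithm of the total number of possibilities is at most $C(M+\log(1/\tau))$. The bracket that equals $\tilde P_Q\pm C\tau r_Q^{-d/p}$ on each leaf $Q$ contains $f$ and has size at most $C\tau M^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
One bracket suffices for $\epsilon\ge2$, so by monotonicity it is enough to treat small $\epsilon$.

Let $f\in\cA_0$. Proposition~\ref{prop:mu} below provides a measure $\mu$ and polynomials $P_Q\in\Pi$ such that, for $Q\in\cD$ and $\tau>0$,
\begin{equation}
\label{eq:facts}
\begin{gathered}
\sup_Q|f-P_Q|\le C_0r_Q^{m-d}\mu(2Q),\qquad \mu(2Q)\le Cr_Q^{d-1},\\
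\#\{Q\in\cD:\mu(2Q)>\tau\}\le C/\tau .
\end{gathered}
\end{equation}
Put $b:=d-m-d/p$ and $\phi(Q):=C_0r_Q^{-b}\mu(2Q)$, and let $\nu(\tau)$ be the number of $Q\in\cD$ with $\phi(Q)>\tau$. The cubes $2Q$, $Q\in\cD_k$, lie in $2Q_0$ and have bounded overlap. Therefore the cubes of a given side $r$ contribute at most $C\min\{r^{-d},r^{-b}/\tau\}$ to $\nu(\tau)$. They contribute nothing unless $r^{d-1-b}\ge c\tau$, and $d-1-b=m-1+d/p>0$. Summing geometric series over dyadic $r$ gives
\[
\nu(\tau)\le C\tau^{-d/(d-b)}\quad\text{if }b<0,\qquad
\nu(\tau)\le C\tau^{-(d-1)/(d-1-b)}\quad\text{if }b>0 .
\]
In the critical case $b=0$, the last part of \eqref{eq:facts} gives $\nu(\tau)\le C/\tau$. In all three cases
\[
\nu(\tau)\le C\tau^{-\beta},\qquad\text{where}\quad\frac1\beta=\frac1\gamma+\frac1p .
\]
Let $k_Q$ be the number of integers $j\ge0$ with $\phi(Q)>2^j\tau$. Then $\phi(Q)\le2^{k_Q}\tau$ and $\sum_Qk_Q=\sum_j\nu(2^j\tau)\le C\tau^{-\beta}$. Lemma~\ref{lem:code} yields $\exp(C\tau^{-\beta})$ brackets of size $C\tau^{1-\beta/p}=C\tau^{\beta/\gamma}$. This proves \eqref{eq:A0}.

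Now let $f\in\cB_0$. By Lemma~\ref{lem:line}, the functions $\partial_i^{m-2}f$ are bounded by $C$ on $4Q_0$. Being convex or concave, they are $C$-Lipschitz on $Q_0$. By Theorem~\ref{thm:bronshtein} we can split $\cB_0$ into $\exp(Ct^{-d/2})$ parts so that, for $f,f_1$ in the same part, $h:=f-f_1$ satisfies $|\partial_i^{m-2}h|\le t$ on $Q_0$ for all $i$. If $m=2$ this proves \eqref{eq:B0}.

If $m\ge3$, fix $f_1$ in each part. By \eqref{eq:tensor} and Taylor's formula, on each $Q\in\cD$ the function $h$ is within $Ctr_Q^{m-2}$ of an element of $\Pi$. At most $C(t/\tau)^{d/(m-2)}$ cubes have $Ctr_Q^{m-2}>\tau$. Defining $k_Q$ as before, we may apply Lemma~\ref{lem:code} to the differences $h$, with $p=\infty$ and $M=C(t/\tau)^{d/(m-2)}$. With $t=\tau^{2/m}$, both $M$ and $t^{-d/2}$ are of order $\tau^{-d/m}$, and \eqref{eq:B0} follows.
\end{proof}

Covering a derivative first and the remaining differences afterwards is the device of \cite[Lemma~1]{GW09}. In \cite{Doss} it is applied to integrals along rays, which is the source of the additional hypothesis there. We apply it to the functions themselves.

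\section{Bracketing on Polytopes}
\label{sec:polytopes}

\subsection{Notation and Terminology}

A convex polytope $D\subset\RR^d$ with nonempty interior is \emph{simple} if each vertex lies in exactly $d$ facets. Functions are considered on the interior of $D$. For a facet $F$, let $\ell_F$ be the affine function that agrees on $D$ with the distance to the hyperplane of $F$.

Fix a vertex and an ordering $F_1,\dots,F_d$ of the facets that contain it. We call a basis $e_1,\dots,e_d$ \emph{adapted} to these data if $\ell_{F_i}$ is constant in the direction $e_j$ whenever $j>i$. We use two such bases. In the \emph{edge basis}, $e_j$ points along the edge at the vertex that is not contained in $F_j$. The \emph{frame} is obtained by applying the Gram--Schmidt process to the inner normals of $F_1,\dots,F_d$.

For a homogeneous differential operator $L$ with constant real coefficients, the number $L(\xi)$ is defined by $Le^{\la\xi,x\ra}=L(\xi)e^{\la\xi,x\ra}$. We write $\partial_v$ for the derivative in the direction $v$.

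\subsection{Definitions and Assumptions}

\begin{definition}
\label{def:classes}
Let $D$ be a simple polytope and $B>0$. Each of the following classes consists of continuous functions with $|f|\le B$.
\begin{enumerate}
\item[A.] $f\in\cA^m(D,B)$ if the restriction of $f$ to every line parallel to an edge of $D$ has an $m$th derivative of one sign.
\item[B.] $f\in\cB^m(D,B)$ if $\partial_e^{m-2}f$ is convex or concave for every vector $e$ of every frame.
\item[C.] $f\in\cC^m(D,B)$ if $f$ is convex and, in the coordinates of every frame, each partial derivative of order at most $m-2$ is convex or concave.
\item[D.] For a family $\cL$ of differential operators, $f\in\cF_\cL(D,B)$ if $Lf\ge0$ in the sense of distributions for all $L\in\cL$.
\end{enumerate}
\end{definition}

The class $\cC^m(D,B)$ is that of \cite[Section~5.1]{Doss}, with the restricted family of convex functions used there replaced by all convex functions. It is contained in $\cB^m(D,B)$.

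\begin{assumption}
\label{assm}
The family $\cL$ is a compact set of homogeneous operators with constant coefficients and orders at most $m$, and
\begin{enumerate}
\item[(i)] for each edge of $D$, with direction $v$, it contains $\partial_v^m$ or $-\partial_v^m$;
\item[(ii)] there is $\xi\in\RR^d$ with $L(\xi)>0$ for all $L\in\cL$.
\end{enumerate}
\end{assumption}

Condition (ii) says that some exponential satisfies all the constraints strictly. Condition (i) gives $\cF_\cL(D,B)\subset\cA^m(D,B)$: the sign condition holds on each line for the mollifications of $f$, and it passes to their locally uniform limit.

\begin{example}
\label{ex}
Let $D=[0,1]^d$, $B=1$ and $\xi=(-1,\dots,-1)$. Assumption~\ref{assm} holds for the classes
\begin{align*}
\cS^m&:\quad(-1)^j\partial_i^jf\ge0\ \text{ for }1\le i\le d,\ 0\le j\le m,\\
\cM^m&:\quad(-1)^{|\alpha|}\partial^\alpha f\ge0\ \text{ for all }|\alpha|\le m,
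\end{align*}
and for the intermediate class of functions that are $m$-monotone along every direction in $[0,\infty)^d$. With $m=2$ it also holds for separately convex functions on the cube, and for functions that are convex along any finite set of directions that includes those of the edges of $D$.
\end{example}

\subsection{Main Results}

We first cover $D$ by parallelotopes to which Theorem~\ref{thm:interior} applies. Sorting the facets by their distance and orthonormalizing in that order is an idea of \cite{Doss}.

\begin{lemma}
\label{lem:cover}
Let $D$ be a simple polytope, and choose an adapted basis for each vertex and each ordering of its facets. Then the interior of $D$ is covered by countably many parallelotopes $R$, each with edges parallel to one of the chosen bases, such that $5R\subset D$ and $\sum_R|R|^s<\infty$ for every $s>0$.
\end{lemma}

\begin{proof}
We may assume that $D$ has diameter at most $1$. The facets that contain a given point have a vertex in common. By compactness there is therefore $u>0$ such that every $x\in D$ has a vertex $v$ with $\ell_F(x)\ge u$ for all facets $F\not\ni v$.

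For interior $x$ choose such a vertex, and order its facets by increasing distance from $x$. Define integers $k_1\ge\dots\ge k_d\ge0$ by $2^{-k_i-1}<\ell_{F_i}(x)\le2^{-k_i}$. Let $G$ be the set of points that share the same vertex, ordering and integers. In the coordinates $x=v+\sum_jy_je_j$ of the chosen basis,
\[
\ell_{F_i}(x)=\sum_{j\le i}a_{ij}y_j ,
\]
where the matrix $(a_{ij})$ is invertible. Its inverse is also lower triangular, and $2^{-k_j}\le2^{-k_i}$ for $j\le i$. Thus $|y_i|\le C2^{-k_i}$ on $G$.

Conversely, changing each $y_j$ by at most $\delta2^{-k_j}$ changes $\ell_{F_i}$ by at most $C\delta2^{-k_i}$, and every other $\ell_F$ by at most $C\delta$. For a small fixed $\delta$, such a change keeps a point of $G$ inside $D$. Tile $y$-space by boxes with sides $\delta2^{-k_j}/5$, and keep those that meet $G$. There are at most $C$ of them. Each satisfies $5R\subset D$ and $|R|\le C2^{-(k_1+\dots+k_d)}$. Summing over all choices of $G$ completes the proof.
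\end{proof}

\begin{theorem}
\label{thm:main}
Let $D$ be a simple polytope, $B>0$ and $1\le p<\infty$. There are constants $c,C$, not depending on $B$, such that the following holds for $0<\epsilon\le cB$.
\begin{enumerate}
\item[A.] If $\cF=\cA^m(D,B)$, or if $\cF=\cF_\cL(D,B)$ and Assumption~\ref{assm} holds, then
\[
c(B/\epsilon)^{\gamma}\le\log N(\epsilon,\cF,L_p)\le\log\Nb(\epsilon,\cF,L_p)\le C(B/\epsilon)^{\gamma}.
\]
\item[B.] If $\cF=\cB^m(D,B)$ or $\cF=\cC^m(D,B)$, the same inequalities hold with $d/m$ in place of $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By homogeneity we take $B=1$.

\emph{Upper bounds.} For part A, apply Lemma~\ref{lem:cover} with the edge bases. For each $R$, composing $f\in\cA^m(D,1)$ with the affine map from $Q_0$ onto $R$ gives a member of $\cA_0$. By \eqref{eq:A0}, the restrictions to $R$ are covered by $\exp(C\delta^{-\gamma})$ brackets of $L_p(R)$ size $\delta|R|^{1/p}$. When $\delta\ge2$, the single bracket $[-1,1]$ suffices.

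Take $\delta=\delta_R:=\epsilon|R|^{-1/(2p)}$, which is at least $2$ for all but finitely many $R$. Enumerate the parallelotopes, and at each point use the bracket of the first one that contains the point. The resulting brackets on $D$ have size at most $\epsilon(\sum_R|R|^{1/2})^{1/p}\le C\epsilon$. The logarithm of their number is at most
\[
C\epsilon^{-\gamma}\sum_R|R|^{\gamma/(2p)}\le C\epsilon^{-\gamma}.
\]
For part B, repeat the argument with the frames and \eqref{eq:B0}.

\emph{Lower bounds.} Assume that $0$ is interior to $D$. Fix a smooth $\varphi\ne0$ supported in the unit ball. Given disjoint balls of radius $r\le1$ in $D$, with centers $x_1,\dots,x_J$, put
\[
\varphi_\sigma(x):=\sum_{j=1}^J\sigma_j\varphi\big((x-x_j)/r\big),\qquad\sigma\in\{-1,1\}^J .
\]
By Lemma~\ref{lem:VG}, there are $e^{cJ}$ of these functions with mutual $L_p$ distances at least $c(Jr^d)^{1/p}$.

For part A it suffices to treat $\cF_\cL(D,1)$. Indeed, choose $\xi$ orthogonal to no edge. Then the operators $\pm\partial_v^m$, with suitable signs, form a family that satisfies Assumption~\ref{assm}, and its class lies in $\cA^m(D,1)$.

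By compactness, $L(\xi)\ge c$ on $\cL$ and the coefficients are bounded. First take $J\asymp r^{-d}$ balls. For small fixed $c_1,\eta>0$, the functions
\begin{equation}
\label{eq:dense}
c_1\big(e^{\la\xi,x\ra}+\eta r^m\varphi_\sigma(x)\big)
\end{equation}
belong to the class, since the derivatives of $r^m\varphi_\sigma$ up to order $m$ are bounded. This gives $\exp(cr^{-d})$ functions at mutual distances at least $cr^m$. Hence $\log N(\epsilon,\cF,L_p)\ge c\epsilon^{-d/m}$.

Next take $J\asymp r^{1-d}$ balls with centers in $\xi^\perp$. Let $\psi$ be a smooth function on $\RR$ that vanishes near $-\infty$, such that $\psi^{(m)}$ is nonnegative, has compact support, and is at least $1$ on $[-|\xi|,|\xi|]$. Then $\psi^{(j)}\ge0$ for $j\le m$, and $r^{m-1}\psi(t/r)\le C(r+|t|)^{m-1}$. Consider
\[
c_1\big(e^{\la\xi,x\ra}+r^{m-1}\psi(\la\xi,x\ra/r)+\eta r^{m-1}\varphi_\sigma(x)\big).
\]
Every $L\in\cL$ maps the first two terms to nonnegative functions. If $L$ has order less than $m$, the image of the third term is $O(\eta)$, and that of the first is at least $c$. If $L$ has order $m$, the image of the third term is $O(\eta/r)$ and vanishes off the balls, while that of the second is at least $c/r$ on the balls. So these functions belong to the class for small fixed $c_1$ and $\eta$. We obtain $\exp(cr^{1-d})$ functions at mutual distances at least $cr^{m-1+1/p}$. This gives the second exponent in \eqref{eq:gamma}.

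For part B, choose $\xi$ orthogonal to no vector of any frame. Choose a basis $\xi_1,\dots,\xi_d$ of $\RR^d$ so close to $\xi$ that $\la\xi_l,e\ra$ has the sign of $\la\xi,e\ra$ for all these vectors $e$. In any frame, each partial derivative of $f_*:=\sum_le^{\la\xi_l,x\ra}$ is a combination of the same exponentials, with nonzero coefficients of one sign. Its Hessian is therefore definite, uniformly on $D$. Thus \eqref{eq:dense}, with $f_*$ in place of $e^{\la\xi,x\ra}$, lies in $\cC^m(D,1)$, and the lower bound follows as before.
\end{proof}

\begin{corollary}
\label{cor:alllines}
Let $m$ be even and let $D$ be any convex polytope with nonempty interior. Consider the continuous functions with $|f|\le1$ and $\partial_v^mf\ge0$ for all $v\in\RR^d$. If $1\le p<\infty$ and $p(d-m)\le d$, their metric and bracketing entropies in $L_p$ have exact order $\epsilon^{-d/m}$.
\end{corollary}

\begin{proof}
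For the upper bound, triangulate $D$ and apply Theorem~\ref{thm:main}A to each simplex. For the lower bound, use \eqref{eq:dense} with $f_*$, noting that $\partial_v^mf_*\ge c$ on $D$ for all unit vectors $v$.
\end{proof}

For even $m\ge4$ we do not know the exponent of this last class when $p(d-m)>d$.

\begin{remark}
Some relation between the constraints and the domain, such as condition (i), is necessary. Suppose that $L(\xi)>0$ on $\cL$, where $\xi$ is the outer unit normal of a facet lying in $\{\la\xi,x\ra=h\}$. Take $J\asymp r^{1-d}$ balls within distance $3r$ of that facet. The functions $\frac12e^{(\la\xi,x\ra-h)/r}+\eta\varphi_\sigma$ satisfy the constraints, so the entropy is at least $c\epsilon^{-(d-1)p}$, whatever the value of $m$.
\end{remark}

\section{Properties of $\mu_f$}
\label{sec:mu}

Let $U$ be an open box and $f\in\cA^m(U)$. On each line in the $i$th coordinate direction, the restriction $g$ of $f$ defines the measure $|g^{(m)}|$. Integrating over the other $d-1$ coordinates gives a measure $\mu_i$ on $U$. This is well defined, because $\int\varphi\,d|g^{(m)}|=|\int g\,\partial_i^m\varphi|$ depends continuously on the line for every test function $\varphi\ge0$. We put $\mu=\mu_f:=\mu_1+\dots+\mu_d$. Adding an element of $\Pi$ to $f$ does not change $\mu$.

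\begin{lemma}
\label{lem:line}
Let $I$ be an open interval of length $r$, let $g\in\cA^m(I)$, and let $0<\lambda<1$. Then
\[
r^{m-1}|g^{(m)}|(\lambda I)+\sum_{j=0}^{m-1}r^j\sup_{\lambda I}|g^{(j)}|\le\frac{C_\lambda}{r}\int_I|g| ,
\]
where $g^{(m-1)}$ stands for either one-sided derivative.
\end{lemma}

\begin{proof}
Take $r=1$, and let $\varphi\ge0$ be a test function on $I$ that equals $1$ on $\lambda I$. Since $g^{(m)}$ has one sign, $|g^{(m)}|(\lambda I)\le|\int g\varphi^{(m)}|\le C_\lambda\int_I|g|$. By Taylor's formula, on $\lambda I$ the function $g$ is a polynomial of degree less than $m$ plus a remainder whose derivatives of order less than $m$ are bounded by $|g^{(m)}|(\lambda I)$. The polynomial has $L_1(\lambda I)$ norm at most $C_\lambda\int_I|g|$, and this bounds its coefficients.
\end{proof}

For a cube $Q$, let $\pi_i$ be the orthogonal projection, in the $i$th variable and over the corresponding side of $Q$, onto polynomials of degree less than $m$. Its norms on $L_1(Q)$ and $L_\infty(Q)$ depend only on $m$. The operator $\pi_Q:=\pi_1\cdots\pi_d$ has values in $\Pi$, and $f-\pi_Qf=\sum_i\pi_1\cdots\pi_{i-1}(f-\pi_if)$. Hence
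\begin{equation}
\label{eq:tensor}
\|f-\pi_Qf\|_{L_q(Q)}\le C\sum_{i=1}^d\|f-\pi_if\|_{L_q(Q)},\qquad q\in\{1,\infty\}.
\end{equation}

\begin{lemma}
\label{lem:cube}
Let $Q$ be a cube of side $r$, let $f\in\cA^m(2Q)$ be bounded, and put $P_Q:=\pi_{2Q}f$. Then
\begin{align}
\sup_{\frac32Q}|f|&\le Cr^{-d}\int_{2Q}|f|,\label{eq:mean}\\
\sup_{\frac32Q}|f-P_Q|&\le Cr^{m-d}\mu(2Q),\label{eq:approx}\\
\mu(Q')&\le C(r_{Q'}/r)^{d-1}\mu(2Q)\quad\text{for every cube }Q'\subset Q.\label{eq:spread}
\end{align}
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:line} in each variable in turn gives \eqref{eq:mean}. Taylor's formula on each line gives $\int_{2Q}|f-\pi_if|\le Cr^m\mu_i(2Q)$. By \eqref{eq:tensor}, $\int_{2Q}|f-P_Q|\le Cr^m\mu(2Q)$. Now \eqref{eq:approx} is \eqref{eq:mean} applied to $f-P_Q$.

Apply Lemma~\ref{lem:line} to $f-P_Q$ on the segments of $\frac32Q$ parallel to the axes. By \eqref{eq:approx}, each line carries mass at most $Cr^{1-d}\mu(2Q)$ inside $Q$. The lines in a given direction that meet $Q'$ have cross-section $r_{Q'}^{d-1}$, and \eqref{eq:spread} follows.
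\end{proof}

\begin{proposition}
\label{prop:mu}
Let $f\in\cA_0$. Then $\mu(Q)\le Cr_Q^{d-1}$ for every cube $Q\subset4Q_0$, and all three bounds in \eqref{eq:facts} hold.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:line}, each line parallel to an axis carries mass at most $C$ inside $4Q_0$. This gives $\mu(Q)\le Cr_Q^{d-1}$. In view of \eqref{eq:approx}, only the counting bound remains.

Call $Q\in\cD$ \emph{peripheral} if its closure meets the boundary of $Q_0$. There are at most $Cr^{1-d}$ peripheral cubes of side $r$, and $\mu(2Q)>\tau$ forces $r^{1-d}\le C/\tau$. Since $d\ge2$, at most $C/\tau$ peripheral cubes have $\mu(2Q)>\tau$. If $Q$ is not peripheral, then $2Q$ is covered by $3^d$ cubes of $\cD$ of the same side as $Q$. We call these the \emph{neighbors} of $Q$.

The cubes $Q\in\cD$ with $\mu(Q)>\tau$ form a finite subtree $T$. Let $t(\tau)$ be their number. The leaves of $T$ are disjoint, so there are at most $C/\tau$ leaves. Put $\Lambda:=2\cdot3^d$. At most $3^dt(\Lambda\tau)$ cubes have a neighbor of mass greater than $\Lambda\tau$. Any other nonperipheral $Q\in T$ has $\mu(2Q)\le3^d\Lambda\tau$. By \eqref{eq:spread} there is $l=l(d,m)$ such that no descendant of such a cube $l$ generations down belongs to $T$. So $Q$ lies fewer than $l$ generations above a leaf, and there are at most $lC/\tau$ such cubes. Altogether
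\[
t(\tau)\le C/\tau+3^dt(\Lambda\tau),\qquad\text{that is,}\qquad
\tau t(\tau)\le C+\tfrac12\Lambda\tau\,t(\Lambda\tau).
\]
Since $t(\tau)=0$ for large $\tau$, iteration gives $t(\tau)\le2C/\tau$. Finally, the number of $Q\in\cD$ with $\mu(2Q)>\tau$ is at most $C/\tau+3^dt(3^{-d}\tau)$.
\end{proof}

\section{Further applications}
\label{sec:applications}

Let $D=[0,1]^d$. We observe
\begin{equation}
\label{eq:model}
Y_i=f_0(X_i)+\zeta_i,\qquad i=1,\dots,n,
\end{equation}
where the $X_i$ are uniform on $D$, the $\zeta_i$ are standard normal, and all are independent. Let $\cF$ be any class that is closed under locally uniform convergence and satisfies
\[
\cM^m\subset\cF\subset\cA^m(D,1).
\]
This includes the three $m$-monotone classes of Example~\ref{ex}. By Lemma~\ref{lem:line}, $\cF$ is uniformly Lipschitz on compact subsets of the interior of $D$. Hence $\sum_i(Y_i-f(X_i))^2$ attains its minimum over $\cF$, and we let $\hat f_n$ be any measurable minimizer. We write $\la\zeta,g\ra_n:=n^{-1}\sum_i\zeta_ig(X_i)$ and $\|g\|_n^2:=n^{-1}\sum_ig(X_i)^2$.

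\subsection{Minimax rates and the risk of least squares}

\begin{theorem}
\label{thm:global}
As $n\to\infty$, with the infimum taken over all estimators,
\[
\inf_{\tilde f_n}\sup_{f_0\in\cF}\EE\|\tilde f_n-f_0\|_2^2\asymp
\begin{cases}
n^{-2m/(2m+d)},&d\le2m,\\
n^{-(2m-1)/(2m+d-2)},&d>2m,
\end{cases}
\]
whereas
\[
\sup_{f_0\in\cF}\EE\|\hat f_n-f_0\|_2^2\asymp
\begin{cases}
n^{-2m/(2m+d)},&d<2m,\\
n^{-m/d},&d>2m.
\end{cases}
\]
For $d=2m$ the last supremum is at most $Cn^{-1/2}\log n$. Over $\cB^m(D,1)$ and over $\cC^m(D,1)$, the minimax risk has order $n^{-2m/(2m+d)}$ for every $d$.
\end{theorem}

We do not know whether the logarithm is needed when $d=2m$. For $d>2m$ the $L_2$ entropy integral does not give the correct rate, and we use the next lemma in its place. The union bound over trees in its proof is modeled on the one for greedy lattice animals \cite{CGGK}.

\begin{lemma}
\label{lem:width}
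Let $Z:=\sup_{f\in\cA_0}|\sum_{i=1}^n\zeta_if(X_i)|$, where $n\ge1$. Then $(\EE Z^2)^{1/2}$ is at most $C\sqrt n$ if $d<2m$, at most $C\sqrt n\log(2n)$ if $d=2m$, and at most $Cn^{1-m/d}$ if $d>2m$.
\end{lemma}

\begin{proof}
Let $k_*$ be the largest integer with $2^{k_*d}\le n$. For $Q\in\cD_{k_*}$, put $Z_Q:=\sum_{X_i\in Q}|\zeta_i|$. For $Q\in\cD_k$ with $k<k_*$, put $Z_Q:=\sum_g|\sum_i\zeta_ig(X_i)|$. Here $g$ runs over the $2^dm^d$ products of the indicator of a child $Q'$ of $Q$ with a monomial of $\Pi$ in the variables $(x-x_{Q'})/r_{Q'}$.

Telescope $f$ along the polynomials $P_Q$, from the root to level $k_*$. By \eqref{eq:approx},
\begin{equation}
\label{eq:telescope}
\Big|\sum_i\zeta_if(X_i)\Big|\le CZ_{Q_0}+C\sum_{k=0}^{k_*}2^{k(d-m)}\sum_{Q\in\cD_k}\mu(2Q)Z_Q .
\end{equation}

Fix $k\le k_*$ and put $\lambda:=(n2^{-kd})^{-1/2}\le1$. We claim that
\[
\EE\exp\Big(\lambda\sum_{Q\in S}Z_Q\Big)\le e^{C\,\#S}\qquad\text{for all }S\subset\cD_k .
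\]
For $k=k_*$, the left side is at most $(1+C2^{-kd}\#S)^n$, and $n2^{-kd}<2^d$. For $k<k_*$, use $e^{|a|}\le e^a+e^{-a}$. This gives at most $2^{C\#S}$ terms $\EE\exp(\lambda\sum_i\zeta_ig(X_i))$, with $|g|\le m^d$ and $g$ supported on the cubes of $S$. Each term is at most $(1+C\lambda^22^{-kd}\#S)^n\le e^{C\#S}$, which proves the claim.

There are at most $2^{2^dj}$ subtrees $T\subset\cD$ that contain the root and have $j$ cubes. Summing the claim over them shows that, for a large constant $C_1$, the variable
\[
\Xi_k:=\sup_T\Big(\lambda\sum_{Q\in T\cap\cD_k}Z_Q-C_1\#T\Big)_+
\]
satisfies $\EE e^{\Xi_k}\le2$.

Given $f$, let $T_\tau$ consist of the cubes $Q\in\cD_k$ with $\mu(2Q)>\tau$, together with their ancestors. If $\tilde Q$ lies $l$ generations above $Q$, then \eqref{eq:spread} gives $\mu(2Q)\le C2^{-l(d-1)}\mu(4\tilde Q)$. Therefore
\[
\int_0^\infty\#T_\tau\,d\tau\le C\sum_{l=0}^k2^{-l(d-1)}\sum_{\tilde Q\in\cD_{k-l}}\mu(4\tilde Q)\le C ,
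\]
by bounded overlap and $\mu(4Q_0)\le C$. It follows that
\[
\sum_{Q\in\cD_k}\mu(2Q)Z_Q=\int_0^\infty\sum_{Q\in T_\tau\cap\cD_k}Z_Q\,d\tau\le C\lambda^{-1}(C_1+\Xi_k).
\]
Also $Z_{Q_0}\le\sqrt n\,(C_1+\Xi_0)$. By \eqref{eq:telescope},
\[
Z\le C\sqrt n\sum_{k=0}^{k_*}2^{k(d/2-m)}(C_1+\Xi_k),
\]
and Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For $p=2$ we have $\gamma=d/m$ if $d\le2m$, and $\gamma=2(d-1)/(2m-1)$ otherwise. The minimax rates, and the statement about $\hat f_n$ for $d<2m$, follow from Theorems~\ref{thm:main} and~\ref{thm:rates}. From now on $d\ge2m$ and $w:=\hat f_n-f_0$.

\emph{Upper bound.} Cut each interval $[2^{-j-1},2^{-j})$, $j\ge1$, and its mirror image about $1/2$, into $16$ equal pieces. Products of these pieces are boxes $R$ that partition $D$ up to a null set. The boxes $10R$ lie in $D$ and have bounded overlap, and $\sum_R|R|^s<\infty$ for all $s>0$. For any box $R$ put
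\[
Z(R):=\sup\Big\{\Big|\sum_{X_i\in R}\zeta_if(X_i)\Big|:f\in\cA^m(5R),\ |f|\le1\Big\}.
\]
Apply Lemma~\ref{lem:width} conditionally on the number of design points in $R$. For $d>2m$ this gives
\begin{equation}
\label{eq:ZR}
\EE Z(R)\le C(n|R|)^{1-m/d},\qquad
\EE Z(R)^2\le C(n|R|)^{2-2m/d}\ \text{ if }n|R|\ge1 .
\end{equation}
For $d=2m$ it gives $\EE Z(R)\le C(n|R|)^{1/2}\log(2n)$.

By the definition of $\hat f_n$, $\|w\|_n^2\le2\la\zeta,w\ra_n$. We bound $\|w\|_2^2-\|w\|_n^2$ by symmetrization and contraction, and then replace the random signs by normal variables \cite[Chapter~4]{LT}. The result is
\[
\EE\|w\|_2^2\le C\,\EE\sup_{f\in\cF}|\la\zeta,f\ra_n|\le\frac Cn\sum_R\EE Z(R).
\]
This is at most $Cn^{-m/d}$ for $d>2m$, and at most $Cn^{-1/2}\log n$ for $d=2m$.

\emph{Lower bound.} Let $d>2m$. Following \cite{KGGS}, we take $f_0$ to be a piecewise polynomial close to a smooth function. Put $\rho:=n^{-m/d}$ and $K:=\lceil An^{1/(2d)}\rceil$, where $A$ is a large constant. The function
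\[
S(t):=\frac1K\sum_{j\in\mathbb Z}e^{-j/K}\,\frac{(j/K-t)_+^{m-1}}{(m-1)!}
\]
is an $m$-monotone spline of degree $m-1$ with knots $j/K$. The product $e^tS(t)$ has period $1/K$ and mean $1$, and its $l$th Fourier coefficient has modulus $|1+2\pi\mathrm{i}lK|^{-m}$. Since $m\ge2$, we get $|S(t)-e^{-t}|\le CK^{-m}$ on $[0,1]$. Put
\[
f_0(x):=\tfrac14\prod_iS(x_i),\qquad f_1(x):=\tfrac14e^{-(x_1+\dots+x_d)} .
\]
For large $n$, $f_0\in\cM^m$ and $\|f_1-f_0\|_\infty\le CK^{-m}$.

Divide $D$ into cubes of side $h:=1/\lceil n^{1/d}\rceil$. In the $j$th cube place a rescaled copy $\varphi_j$ of a fixed smooth bump that equals $1$ on the concentric cube of half the side. Let $\sigma_j$ be the sign of $\la\zeta,\varphi_j\ra_n$. For small fixed $\eta$, the function $g:=f_1+\eta h^m\sum_j\sigma_j\varphi_j$ lies in $\cM^m$. With probability at least $c$, a given cube contains exactly one design point, and $\varphi_j=1$ at that point. Hence
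\[
\EE\la\zeta,g-f_0\ra_n=\eta h^m\sum_j\EE|\la\zeta,\varphi_j\ra_n|\ge c_1\rho .
\]
Comparing the sums of squares at $\hat f_n$ and $g$ gives $2\la\zeta,w\ra_n\ge2\la\zeta,g-f_0\ra_n-\|g-f_0\|_n^2$. Since $\|g-f_0\|_\infty^2\le C(K^{-2m}+\rho^2)$, we may fix $A$ so that, for large $n$,
\begin{equation}
\label{eq:gain}
\EE\la\zeta,w\ra_n\ge c_1\rho/2 .
\end{equation}

On each of the $K^d$ cells of the grid of knots, $f_0$ agrees with an element of $\Pi$. So $w$ belongs to $\cA^m$ of each open cell. Partition every cell by a scaled copy of the family of boxes used for the upper bound. The whole collection satisfies $\sum_R|R|^s\le C_sK^{d(1-s)}$. By \eqref{eq:mean} and a rescaling of the coordinates,
\[
\sup_{5R}|w|\le C|R|^{-1/2}\|w\|_{L_2(10R)}.
\]
We use this bound when $n|R|\ge1$, and $|w|\le2$ otherwise. The Cauchy--Schwarz inequality gives
\[
n\la\zeta,w\ra_n\le C\|w\|_2\Big(\sum_{n|R|\ge1}\frac{Z(R)^2}{|R|}\Big)^{1/2}+2\sum_{n|R|<1}\ \sum_{X_i\in R}|\zeta_i| .
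\]
By \eqref{eq:ZR}, the first sum has expectation at most
\[
Cn^{2-2m/d}\sum_R|R|^{1-2m/d}\le Cn^2\rho^2K^{2m}.
\]
For $0<s<1$, the second sum has expectation at most $C_sn(K^d/n)^{1-s}$. This is $o(n\rho)$ for small $s$, because $K^d\asymp\sqrt n$ and $m/d<1/2$. Together with \eqref{eq:gain} we obtain
\[
c_1\rho/2\le C\rho K^m(\EE\|w\|_2^2)^{1/2}+o(\rho).
\]
Thus $\EE\|w\|_2^2\ge cK^{-2m}\ge cn^{-m/d}$.
\end{proof}

\subsection{Pointwise rates}

For $d<2m$, Lemma~\ref{lem:width} can be applied at every scale around a point. Local perturbations of least squares estimators have been used for univariate convex functions \cite{GJW} and for Lipschitz functions \cite{SZ,Pe}. Our perturbation mixes $\hat f_n$ and $f_0$ with a weight that decays polynomially, and the induction over scales is patterned on the regularity theory of elliptic equations.

Let $\cF$ be $\cM^m$ or $\cS^m$, and let $\cI$ be the set of multi-indices $\alpha$ for which $\cF$ imposes $(-1)^{|\alpha|}\partial^\alpha f\ge0$.

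\begin{theorem}
\label{thm:point}
Let $d<2m$. Suppose that $f_0\in\cF$ is $C^m$ near an interior point $x_0$, and that $(-1)^{|\alpha|}\partial^\alpha f_0(x_0)>0$ for all $\alpha\in\cI$. Let $U_n$ be the cube with center $x_0$ and side $n^{-1/(2m+d)}$. Then, for $\alpha\in\cI$ with $|\alpha|<m$,
\[
\|\partial^\alpha(\hat f_n-f_0)\|_{L_\infty(U_n)}=O_P\big(n^{-(m-|\alpha|)/(2m+d)}\big).
\]
In particular, $\hat f_n(x_0)-f_0(x_0)=O_P(n^{-m/(2m+d)})$.
\end{theorem}

\begin{proof}
Put $w:=\hat f_n-f_0$. Constants may now depend on $f_0$ and $x_0$. Let $R_j$ be the cube with center $x_0$ and side $s_j:=10^{-j}s_0$. Here $s_0\le1$ is so small that, near the closure of $5R_0$, the function $f_0$ is $C^m$ and $(-1)^{|\alpha|}\partial^\alpha f_0\ge a>0$ for $\alpha\in\cI$. Let $\chi_j$, $j\ge0$, be rescaled copies of one smooth function with values in $[0,1]$, supported in $R_j$ and equal to $1$ on $\frac12R_j=5R_{j+1}$. Put $\chi_{-1}:=1$. For a constant $\eta\in(0,1)$ to be fixed below, consider the statement
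\[
(H_j)\qquad |w|\le\eta s_j^m\ \text{ on }5R_j .
\]

\emph{Derivatives.} Assume $(H_j)$ and let $y\in R_j$. Let $v$ be a coordinate vector or, if $\cF=\cM^m$, any unit vector in $[0,\infty)^d$. Subtract from $t\mapsto\hat f_n(y+tv)$ the Taylor polynomial of degree $m-1$ of $t\mapsto f_0(y+tv)$. For $|t|<\eta^{1/m}s_j$, the result has an $m$th derivative of one sign and is bounded by $C\eta s_j^m$. Lemma~\ref{lem:line} gives $|\partial_v^iw(y)|\le C(\eta^{1/m}s_j)^{m-i}$ for $i<m$. Each $\partial^\alpha$ with $\alpha\in\cI$ is a fixed linear combination of such operators $\partial_v^{|\alpha|}$. Hence
\begin{equation}
\label{eq:deriv}
\|\partial^\alpha w\|_{L_\infty(R_j)}\le C\eta^{1/m}s_j^{m-|\alpha|},\qquad\alpha\in\cI,\ |\alpha|<m,
\end{equation}
with $C$ independent of $\eta$ and $j$.

\emph{A competitor.} Assume $(H_0),\dots,(H_J)$, and put
\[
q:=\tfrac12\,10^{-(2m+d)},\qquad\theta:=\tfrac12\sum_{j=-1}^Jq^{J-j}\chi_j ,
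\]
so that $0\le\theta\le1$. For $\alpha\in\cI$, Leibniz's rule gives
\[
\partial^\alpha(\hat f_n-\theta w)=(1-\theta)\partial^\alpha\hat f_n+\theta\,\partial^\alpha f_0-E_\alpha ,
\]
where every term of $E_\alpha$ contains a derivative of $\theta$. Thus $E_\alpha$ vanishes off $R_0$. By \eqref{eq:deriv}, and since $\chi_{j-1}=1$ on $R_j$,
\[
|E_\alpha|\le C\eta^{1/m}\sum_{j=0}^Jq^{J-j}\chi_{j-1}\le2Cq^{-1}\eta^{1/m}\theta .
\]
Fix $\eta$ so that the right side is at most $a\theta$. Then $\hat f_n-\theta w$ satisfies all the sign constraints. It takes values in $[0,1]$, so it belongs to $\cF$. As $\cF$ is convex, the first-order condition at $\hat f_n$ gives $\|\theta^{1/2}w\|_n^2\le\la\zeta,\theta w\ra_n$. Consequently
\begin{equation}
\label{eq:basic}
\|\chi_J^{1/2}w\|_n^2\le\sum_{j=0}^Jq^{J-j}V_j+q^{J+1}\frac1n\sum_i|\zeta_i| ,
\end{equation}
where $V_j$ is the supremum of $|\la\zeta,\chi_j(f-f_0)\ra_n|$ over all $f\in\cF$ with $|f-f_0|\le\eta s_j^m$ on $5R_j$.

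\emph{The induction step.} Divide each $\frac12R_j$ into $M^d$ equal cubes. Say that scale $j$ is \emph{good} if $V_j\le\kappa s_j^{2m+d}$ and each of these cubes contains at least half its expected number of design points. We now choose the constants $M$ and $\kappa$.

Suppose that the scales $0,\dots,J$ are good and that $n^{-1}\sum_i|\zeta_i|\le1$. By \eqref{eq:basic},
\[
\|\chi_J^{1/2}w\|_n^2\le\big(2\kappa+2^{-J}s_0^{-(2m+d)}\big)s_J^{2m+d}\le3\kappa s_J^{2m+d}
\]
once $J\ge J_0(\kappa)$. If $(H_{J+1})$ fails, then $|w|>\eta s_{J+1}^m$ at some point of $\frac12R_J$. By \eqref{eq:deriv}, $w$ is $Cs_J^{m-1}$-Lipschitz on $R_J$. So for a large fixed $M$, $|w|\ge\eta s_{J+1}^m/2$ on one of the $M^d$ cubes. This gives $\|\chi_J^{1/2}w\|_n^2\ge c_2s_J^{2m+d}$, with $c_2$ independent of $\kappa$. Taking $\kappa:=c_2/4$, we conclude that $(H_{J+1})$ holds if $J\ge J_0$.

\emph{Probabilities.} By Theorem~\ref{thm:global} and the local Lipschitz bound, $w\to0$ uniformly on $5R_0$ in probability. So $(H_0),\dots,(H_{J_0})$ hold with probability tending to one, as does $n^{-1}\sum_i|\zeta_i|\le1$.

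Let $P$ be the Taylor polynomial of degree $m-1$ of $f_0$ at $x_0$. For $f$ as in the definition of $V_j$, both $f-P$ and $f_0-P$ lie in $\cA^m(5R_j)$ and are bounded there by $Cs_j^m$. Multiplying the $\zeta_i$ by the numbers $\chi_j(X_i)\in[0,1]$ does not increase the expected supremum. Lemma~\ref{lem:width} therefore gives $\EE V_j\le Cs_j^m(s_j^d/n)^{1/2}$. By the inequalities of Markov and Chebyshev, scale $j$ fails to be good with probability at most $C(ns_j^{2m+d})^{-1/2}$.

Let $T\ge1$. Summing over scales, we find that $(H_j)$ holds for all $j$ with $s_j\ge Tn^{-1/(2m+d)}$, except on an event of probability at most $CT^{-(2m+d)/2}+o(1)$. Applying \eqref{eq:deriv} at the largest such $j$ proves the theorem.
\end{proof}

\subsection*{Appendix}

\begin{theorem}[\cite{Br}; Corollary 2.7.10 of \cite{VW}]
\label{thm:bronshtein}
For each $\Gamma>0$, the convex functions on $[0,1]^d$ that are bounded by $\Gamma$ and $\Gamma$-Lipschitz have $L_\infty$ metric entropy at most $C_{d,\Gamma}\,\epsilon^{-d/2}$ for all $\epsilon>0$.
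\end{theorem}

\begin{lemma}[Varshamov--Gilbert; Lemma 2.9 of \cite{Ts}]
\label{lem:VG}
For $J\ge8$ there are at least $2^{J/8}$ elements of $\{-1,1\}^J$, any two of which differ in at least $J/8$ coordinates.
\end{lemma}

\begin{theorem}[\cite{YB} for A; \cite{BM} for B]
\label{thm:rates}
Consider the model \eqref{eq:model}, with $f_0$ in a uniformly bounded class $\cF$, and let $s>0$.
\begin{enumerate}
\item[A.] If $\log N(\epsilon,\cF,L_2)\asymp\epsilon^{-s}$ as $\epsilon\to0$, then the minimax squared $L_2$ risk has order $n^{-2/(2+s)}$.
\item[B.] If $\log\Nb(\epsilon,\cF,L_2)\le C\epsilon^{-s}$ with $s<2$, then least squares over $\cF$ has squared $L_2$ risk $O(n^{-2/(2+s)})$, uniformly in $f_0\in\cF$.
\end{enumerate}
\end{theorem}

\subsection*{Notation Index}

\begin{tabular}{lll}
$N$, $\Nb$ & covering and bracketing numbers & Section~\ref{sec:intro}\\
$\gamma$ & entropy exponent & \eqref{eq:gamma}\\
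$Q_0$, $\cD_k$, $\cD$ & unit cube and its dyadic subcubes & Section~\ref{sec:interior}\\
$\Pi$ & polynomials of degree $<m$ in each variable & Section~\ref{sec:interior}\\
$\cA_0$, $\cB_0$ & bounded classes on $5Q_0$ & Section~\ref{sec:interior}\\
$\cA^m$, $\cB^m$, $\cC^m$, $\cF_\cL$ & classes on a polytope & Definition~\ref{def:classes}\\
$\cS^m$, $\cM^m$ & $m$-monotone classes on the cube & Example~\ref{ex}\\
$\mu_f$, $P_Q$ & mass of $m$th derivatives; local polynomial & Section~\ref{sec:mu}
\end{tabular}

\begin{thebibliography}{99}

\bibitem{BW} F. Balabdaoui, J. A. Wellner, Estimation of a $k$-monotone density: limit distribution theory and the spline connection, Ann. Statist. 35 (2007) 2536--2564.

\bibitem{BM} L. Birg\'e, P. Massart, Rates of convergence for minimum contrast estimators, Probab. Theory Related Fields 97 (1993) 113--150.

\bibitem{BS} M. \v S. Birman, M. Z. Solomjak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, Math. USSR-Sb. 2 (1967) 295--317.

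\bibitem{Br} E. M. Bronshtein, $\varepsilon$-entropy of convex sets and functions, Siberian Math. J. 17 (1976) 393--398.

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, Tree approximation and optimal encoding, Appl. Comput. Harmon. Anal. 11 (2001) 192--226.

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin, H. Kesten, Greedy lattice animals I: upper bounds, Ann. Appl. Probab. 3 (1993) 1151--1169.

\bibitem{Doss} C. R. Doss, Bracketing numbers of convex and $m$-monotone functions on polytopes, J. Approx. Theory 256 (2020) 105425; arXiv:1506.00034.

\bibitem{Gao} F. Gao, Entropy estimate for $k$-monotone functions via small ball probability of integrated Brownian motions, Electron. Commun. Probab. 13 (2008) 121--130.

\bibitem{GW07} F. Gao, J. A. Wellner, Entropy estimate for high-dimensional monotonic functions, J. Multivariate Anal. 98 (2007) 1751--1764.

\bibitem{GW09} F. Gao, J. A. Wellner, On the rate of convergence of the maximum likelihood estimator of a $k$-monotone density, Sci. China Ser. A 52 (2009) 1525--1538.

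\bibitem{GW17} F. Gao, J. A. Wellner, Entropy of convex functions on $\RR^d$, Constr. Approx. 46 (2017) 565--592.

\bibitem{GJW} P. Groeneboom, G. Jongbloed, J. A. Wellner, Estimation of a convex function: characterizations and asymptotic theory, Ann. Statist. 29 (2001) 1653--1698.

\bibitem{GS} A. Guntuboyina, B. Sen, Covering numbers for convex functions, IEEE Trans. Inform. Theory 59 (2013) 1957--1965.

\bibitem{HWCS} Q. Han, T. Wang, S. Chatterjee, R. J. Samworth, Isotonic regression in general dimensions, Ann. Statist. 47 (2019) 2440--2471.

\bibitem{KT} A. N. Kolmogorov, V. M. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces, Amer. Math. Soc. Transl. (2) 17 (1961) 277--364.

\bibitem{KGGS} G. Kur, F. Gao, A. Guntuboyina, B. Sen, Convex regression in multidimensions: suboptimality of least squares estimators, Ann. Statist. 52 (2024); arXiv:2006.02044.

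\bibitem{LT} M. Ledoux, M. Talagrand, Probability in Banach Spaces, Springer, 1991.

\bibitem{Pe} J. Peng, Sup-norm convergence rates of nonparametric least squares estimators via local perturbations, arXiv:2612.09358 (2026).

\bibitem{SWHT} V. Sadhanala, Y.-X. Wang, A. J. Hu, R. J. Tibshirani, Multivariate trend filtering for lattice data, arXiv:2112.14758 (2021).

\bibitem{SZ} J. Schmidt-Hieber, P. Zamolodtchikov, Local convergence rates of the nonparametric least squares estimator with applications to transfer learning, Bernoulli 30 (2024) 1845--1877.

\bibitem{Ts} A. B. Tsybakov, Introduction to Nonparametric Estimation, Springer, 2009.

\bibitem{VW} A. W. van der Vaart, J. A. Wellner, Weak Convergence and Empirical Processes, Springer, 1996.

\bibitem{Wi} R. E. Williamson, Multiply monotone functions and their Laplace transforms, Duke Math. J. 23 (1956) 189--207.

\bibitem{YB} Y. Yang, A. Barron, Information-theoretic determination of minimax rates of convergence, Ann. Statist. 27 (1999) 1564--1599.

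\end{thebibliography}

\end{document}
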